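# A midpoint proof of the Reinert–Röllin exchangeable pairs theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Reinert–Röllin bound for multivariate normal approximation by exchangeable pairs. We center the gradient of the test function, so that the Gaussian term vanishes and does not have to be matched. We then use exchangeability through a single fact: $W'-W$ is orthogonal to every function of the midpoint $(W+W')/2$. The proof needs no Stein equation and no identity relating the covariances of $W'-W$ and $W$. It also halves the third-moment constant.

## 1. The theorem

Write $\mathbb E^W$ for conditional expectation given $W$. Subscripts on functions denote partial derivatives. Let $|h|_k$ be the largest supremum norm of a $k$th-order partial derivative of $h$, and let $\|\Sigma\|=\max_{i,j}|\Sigma_{ij}|$.

**Theorem.** *Let $(W,W')$ be an exchangeable pair of random vectors in $\mathbb R^d$ with $\mathbb EW=0$ and $\mathbb EWW^t=\Sigma$. Put $D=W'-W$, and suppose that*
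$$\mathbb E^W D=-\Lambda W+R \tag{1}$$
*for an invertible matrix $\Lambda$ and a $\sigma(W)$-measurable vector $R$. With $\lambda^{(i)}=\sum_m|(\Lambda^{-1})_{mi}|$, set*
$$A=\sum_{i,j}\lambda^{(i)}\sqrt{\operatorname{Var}\mathbb E^W D_iD_j},\qquad B=\sum_{i,j,k}\lambda^{(i)}\,\mathbb E|D_iD_jD_k|,\qquad C=\sum_i\lambda^{(i)}\sqrt{\operatorname{Var}R_i}.$$
*Then, for $Z\sim N(0,\Sigma)$ and every three times differentiable $h:\mathbb R^d\to\mathbb R$,*
$$|\mathbb Eh(W)-\mathbb Eh(Z)|\le\frac{|h|_2}{4}A+\frac{|h|_3}{24}B+\Big(|h|_1+\frac d2\|\Sigma\|^{1/2}|h|_2\Big)C. \tag{2}$$

This contains Theorem 2.1 of Reinert and Röllin [5], which has $1/12$ in place of $1/24$ and assumes that $\Sigma$ is positive definite.

## 2. Known proofs and what is new

Exchangeable pairs are due to Stein [9]. Chatterjee and Meckes [1] treated vectors with scalar $\Lambda$, and Reinert and Röllin [5] treated general $\Lambda$. Meckes [4] proved a coordinate-free version and observed that $\Sigma$ may be singular. Fang and Koike [3] obtained fourth-moment and Wasserstein bounds by a further symmetrization of the Taylor remainder.

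The Stein equation used in these papers can be replaced by Gaussian interpolation, which goes back to Slepian [7] and is implicit in Stein [8]. Röllin [6] does this for Stein couplings, and Tropp [10] does it for exchangeable pairs of random matrices.

The shortest proof I can assemble from these sources has five steps.

1. Interpolate, or solve the Stein equation, to reach the expression $\mathbb E[W\cdot\nabla f(W)-\langle\Sigma,\operatorname{Hess}f(W)\rangle]$.
2. Take the two-point identity
$$\mathbb E\big[\Lambda^{-1}D\cdot(\nabla f(W')+\nabla f(W))\big]=0,$$
rewrite it in terms of $\nabla f(W')-\nabla f(W)$, and Taylor expand.
3. Use exchangeability again to compute $\mathbb EDD^t=2\Sigma\Lambda^t-2\mathbb E[WR^t]$.
4. Solve this for $\Sigma$, substitute it into the Hessian term of step 1, and match the result against the Hessian term of step 2.
5. Bound the four resulting error terms.

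Steps 2–5 are (2.6)–(2.11) of [5]. The bounds in [3, 4] are stated in terms of $\mathbb E^WDD^t-2\Lambda\Sigma$, so they still need step 3 to yield the variances in $A$.

The proof below keeps the interpolation, which is not new. It makes two changes.

* **Centering removes steps 3 and 4.** Along the interpolation, position and velocity are uncorrelated. We may therefore subtract any linear function from $h_m$, and we choose it so that the result $g$ has mean gradient zero. The Gaussian term is then exactly zero, so there is nothing to match. The same choice makes the first-order Taylor term a covariance, which gives $A$ directly.
* **The midpoint shortens step 2.** We use the one-term identity $\mathbb E[D\,f(\frac{W+W'}2)]=0$, which needs no rearrangement. The Taylor step has half the usual length, and this gives the constant $1/24$.

The improved constant is a by-product; the extra symmetrization in [3] can also be made to yield it.

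Both devices have relatives. Under a Gaussian law, subtracting the mean gradient is the familiar removal of the first Hermite component. One-term identities occur in the deletion couplings of Chen and Röllin [2]. I have not found either device used in this way for general exchangeable pairs.

## 3. Proof

Besides Taylor's formula and the Cauchy–Schwarz inequality, we use only Gaussian integration by parts:
$$\mathbb E[Zf(Z)]=\Sigma\,\mathbb E\nabla f(Z)$$
for $f\in C^1$ with polynomially bounded gradient. For $\Sigma=\mathrm{Id}$ this is ordinary integration by parts, and a linear substitution gives the general case.

Take $Z$ independent of $(W,W')$. Assume $|h|_2<\infty$; Remark 2 treats the degenerate alternative. Since $W,D,R,Z$ are square integrable and $\nabla h$ grows at most linearly, the identities below involve only integrable quantities, and Fubini's theorem applies.

For $\theta\in[0,\pi/2]$ put $s=\sin\theta$, $c=\cos\theta$, and
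$$X=sW+cZ,\qquad Y=\frac{dX}{d\theta}=cW-sZ.$$
Then $\mathbb EYX^t=cs\Sigma-sc\Sigma=0$, and
$$\mathbb Eh(W)-\mathbb Eh(Z)=\int_0^{\pi/2}\sum_m\mathbb E[Y_mh_m(X)]\,d\theta. \tag{3}$$

**Centering.** Fix $\theta$ and $m$, and define
$$g(x)=h_m(x)-a\cdot x,\qquad a=\mathbb E\nabla h_m(X).$$
Then $\mathbb E\nabla g(X)=0$. Integration by parts in $Z$ therefore gives $\mathbb E[Zg(X)]=c\,\Sigma\,\mathbb E\nabla g(X)=0$. Hence
$$\mathbb E[Y_mh_m(X)]=\mathbb E[Y_mg(X)]=c\,\mathbb E[W_mg(X)]=c\sum_i(\Lambda^{-1})_{mi}\,\mathbb E[(R_i-D_i)g(X)]. \tag{4}$$
The first equality uses $\mathbb EYX^t=0$. The last uses (1) in the form $W=\Lambda^{-1}\mathbb E[R-D\mid W,Z]$.

**The midpoint.** Swapping $W$ and $W'$ changes the sign of $D$ and fixes $X+\frac s2D=s\frac{W+W'}2+cZ$. Therefore
$$\mathbb E\big[D_i\,g(X+\tfrac s2D)\big]=0. \tag{5}$$
The second derivatives of $g$ are bounded by $|h|_3$, so Taylor expansion of (5) about $X$ gives
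$$|\mathbb E[D_ig(X)]|\le\frac s2\sum_j|\mathbb E[D_iD_jg_j(X)]|+\frac{s^2}8|h|_3\sum_{j,k}\mathbb E|D_iD_jD_k|. \tag{6}$$

**Cauchy–Schwarz.** Since $g_j(X)=h_{mj}(X)-\mathbb Eh_{mj}(X)$, conditioning on $(W,Z)$ gives
$$|\mathbb E[D_iD_jg_j(X)]|=\big|\operatorname{Cov}\big(\mathbb E^WD_iD_j,\,h_{mj}(X)\big)\big|\le|h|_2\sqrt{\operatorname{Var}\mathbb E^WD_iD_j}. \tag{7}$$
Next, $\mathbb ER=0$ by (1), and $\mathbb E[R_iZ]=0$ by independence. As $|a_j|\le|h|_2$ and $\mathbb EW_j^2\le\|\Sigma\|$,
$$|\mathbb E[R_ig(X)]|=|\mathbb E[R_i(h_m(X)-s\,a\cdot W)]|\le\big(|h|_1+s\,d\,\|\Sigma\|^{1/2}|h|_2\big)\sqrt{\operatorname{Var}R_i}. \tag{8}$$

Insert (6)–(8) into (4) and sum over $m$. The absolute value of the integrand in (3) is at most
$$c\Big[\frac s2|h|_2A+\frac{s^2}8|h|_3B+\big(|h|_1+s\,d\,\|\Sigma\|^{1/2}|h|_2\big)C\Big].$$
Since $c\,d\theta=ds$, integrating over $0\le s\le1$ gives (2). ∎

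## 4. Two remarks

**Remark 1 (a weaker hypothesis).** Section 5 of [5] discusses how hard it is to remove exchangeability when $\Lambda$ is not scalar. The proof above shows that the theorem holds for any integrable $W'$ if exchangeability is replaced by
$$\mathbb E[\,W'-W\mid W+W'\,]=0. \tag{9}$$
Indeed, (9) gives (5) and $\mathbb ED=0$. It also gives $\frac{W+W'}2=\mathbb E[W\mid W+W']$, so $W'\in L^p$ whenever $W\in L^p$, for $p\ge1$. No other consequence of exchangeability was used.

Condition (9) is strictly weaker than exchangeability. Let $W=\xi_1+\dots+\xi_n$ be a sum of independent centered real variables with finite third moments and $\mathbb EW^3\ne0$. Let $I$ be an independent uniform index, and put $W'=W-2\xi_I$. The midpoint is $W-\xi_I$, so (9) holds. Also (1) holds with $\Lambda=2/n$ and $R=0$. However,
$$\mathbb EW'^3=\Big(1-\frac2n\Big)\mathbb EW^3,\qquad \mathbb E[D(W'^2+W^2)]=\frac12\mathbb ED^3=-\frac4n\mathbb EW^3\ne0.$$
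Thus $W$ and $W'$ have different laws, and the two-point identity underlying the earlier proofs fails. The proof in Section 3 applies unchanged.

**Remark 2 (infinite norms).** For completeness, (2) holds even under the convention $0\cdot\infty=0$. Section 3 allows $|h|_1$, $|h|_3$, $A$ and $B$ to be infinite under this convention.

Suppose then that $|h|_2=\infty$, so that $|h|_3>0$. We may assume $\Sigma\ne0$, which excludes $B=C=0$. The right side of (2) is then infinite unless $A=C=0$ and both $B$ and $|h|_3$ are finite.

In that case choose a smooth, compactly supported $\chi\ge0$ equal to $1$ near the origin, and put $\psi_n(x)=(1+|x|^2)^{3/2}\chi(x/n)$. These functions satisfy $|\psi_n|_2<\infty$ and $\sup_n|\psi_n|_3<\infty$. The case already proved gives $\sup_n\mathbb E\psi_n(W)<\infty$, so $\mathbb E|W|^3<\infty$ by Fatou's lemma.

Since $h$, $\nabla h$ and $\operatorname{Hess}h$ grow at most cubically, quadratically and linearly, this moment supplies the integrability needed in Section 3. The same proof applies, and the left sides of (7) and (8) are zero.
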